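\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\hh}{\hat h}

\begin{document}

\title[Stability of conformal tori]{An elliptic proof of stability for conformal tori with almost non-negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Lee proved that tori with almost non-negative scalar curvature subconverge to a flat torus if they are uniformly conformal to metrics of bounded geometry. We give a short proof in which the Yamabe flow, the Ricci flow and Moser iteration are replaced by the $L^q$ estimate for the Poisson equation. The proof also lowers the integrability required of the conformal factor to the optimal range and removes a diameter assumption.
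\end{abstract}

\maketitle

\section{Introduction}

A lower bound on scalar curvature says little about a metric locally, but it can have strong global consequences. The basic example is the torus. By the work of Schoen-Yau \cite{SY1,SY2} in dimensions $n\leq 7$ and Gromov-Lawson \cite{GL} in all dimensions, $\mathbb{T}^n$ carries no metric of positive scalar curvature, and the only metrics on it with non-negative scalar curvature are the flat ones.

Gromov \cite{Gromov} asked whether this rigidity is stable: should tori with almost non-negative scalar curvature be close to flat tori, once collapsing and bubbling are excluded? Sormani \cite{Sormani} gave the question a precise form in terms of the intrinsic flat distance of Sormani-Wenger \cite{SW}. Lee, Naber and Neumayer \cite{LNN} showed that geodesic distances can degenerate along such sequences, and proposed the weaker notion of $d_p$ convergence.

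Stability is known under a variety of extra hypotheses. Sequences converging in $C^0$ were treated by Gromov \cite{Gromov}, Bamler \cite{Bamler} and Burkhardt-Guim \cite{BG}. Warped products were treated in \cite{AHPPW} and graphs in \cite{CKP}. Under a lower Ricci bound on the sequence itself, there are results of Honda, Ketterer, Mondello, Perales and Rigoni \cite{HKMPR} and of Bryden-Xie \cite{BX}. Allen \cite{Allen1,Allen2} considered metrics conformal to flat metrics, or to metrics of constant non-positive scalar curvature that are assumed to converge in $C^1$ to a flat one. See also \cite{ATW} for the conformal class of the sphere.

Chu and Lee \cite{CL} allowed the reference metrics to be any metrics with bounded Ricci curvature, injectivity radius and diameter. Their proof runs the Yamabe flow, controls it by Moser iteration and Krylov-Safonov estimates, and then runs the Ricci flow to identify the limit. The purpose of this paper is to give a much shorter proof of their theorem, in the following stronger form.

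\begin{thm}\label{main1}
Let $n\geq3$, $\Lambda>0$, $p_0>\frac{2n}{n-2}$ and $\delta_i\to0$. Let $g_i=u_i^{\frac4{n-2}}h_i$ and $h_i$ be smooth metrics on manifolds $M_i$ diffeomorphic to $\mathbb{T}^n$, and assume that
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $|\Ric(h_i)|_{h_i}+\mathrm{inj}(M_i,h_i)^{-1}+\mathrm{diam}(M_i,h_i)\leq\Lambda$;
\item[(ii)] $\|u_i\|_{L^{p_0}(M_i,h_i)}\leq\Lambda$;
\item[(iii)] $\Vol(M_i,g_i)\geq\Lambda^{-1}$;
\item[(iv)] $R(g_i)\geq-\delta_i$.
\end{enumerate}
Then a subsequence of $(M_i,g_i)$ converges to a flat torus, both in the volume preserving intrinsic flat sense and in the measured Gromov-Hausdorff sense.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{CL}, which gives the intrinsic flat convergence when $p_0>\frac n2+\frac{2n(n+4)}{(n-2)(n+2)}$ and $\mathrm{diam}(M_i,g_i)\leq\Lambda$. Theorem \ref{main1} is false for $p_0=\frac{2n}{n-2}$, because of the usual bubble. On a flat torus take $u=1+\eta\,\big(\frac{\ve}{\ve^2+|x|^2}\big)^{\frac{n-2}2}$, where $\eta\geq0$ is a fixed cut-off function equal to $1$ near $x=0$. Then $u\geq1$ and $\Delta u\leq C\ve^{\frac{n-2}2}$, so (i)--(iv) hold with this $p_0$ as $\ve\to0$. But the region $|x|\leq\ve$ converges to a round hemisphere, which rules out a flat measured Gromov-Hausdorff limit.
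\end{rem}

For bounded conformal factors, the same argument gives \cite[Theorem 1.2]{CL}.

\begin{thm}\label{main2}
If {\rm(ii)} is replaced by $\sup_{M_i}u_i\leq\Lambda$ in Theorem \ref{main1}, then the subsequence also converges to the flat torus in $L^p$ for every $p>0$, modulo diffeomorphisms.
\end{thm}

\begin{rem}
As in \cite{CL}, the torus may be replaced by any closed manifold with non-positive Yamabe invariant, and the limit is then Ricci-flat. This is the version proved in Section \ref{stability}.
\end{rem}

The idea of the proof is to improve the reference metric instead of regularizing $g_i$. We rescale $h_i$ by the first eigenfunction of its conformal Laplacian, as in Kazdan-Warner \cite{KW1}, and obtain a metric $\hh_i$ with $R(\hh_i)\leq0$. Writing $g_i=e^{2f_i}\hh_i$, we then have
\[
2(n-1)\Delta_{\hh_i}f_i+|R(\hh_i)|\leq\delta_ie^{2f_i}.
\]
By the minimum principle, this inequality forces $f_i$ to be close to its minimum on most of the manifold. By integration, it forces $R(\hh_i)\to0$. The limit of $\hh_i$ is then a critical point of the total scalar curvature, and hence is Ricci-flat.

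Several ingredients come from earlier work. Comparing $g_i$ with a conformal metric of non-positive scalar curvature, in order to get a one-sided pointwise bound and volume convergence, is the strategy of Allen \cite{Allen1}. The first variation argument is a version for sequences of Bourguignon's classical argument, see \cite{KW2}. Morrey-type estimates for distance functions appear in \cite{ACT,Allen2}, and fillings built from the convergence of distances appear in \cite{HLS,AB,APS}. Apart from textbook material and the definition of the intrinsic flat distance, we use only two results without proof: the non-existence of positive scalar curvature on $\mathbb{T}^n$, and Anderson's compactness theorem. Both are also used in \cite{CL}.

\section{A-priori estimates within the conformal class}\label{estimates}

Throughout, $M$ is a closed connected manifold of dimension $n\geq3$ \emph{which admits no metric of positive scalar curvature}. We define Sobolev norms using a fixed smooth metric $\bar g$. A smooth metric $\gamma$ is called \emph{$K$-controlled} if
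\[
K^{-1}\bar g\leq\gamma\leq K\bar g,\qquad\|\gamma\|_{W^{2,2n}}\leq K.
\]
Since $W^{2,2n}\subset C^{1,1/2}$, such metrics form a precompact set in $C^1$. We will consider metrics $h$ and $g=u^{\frac4{n-2}}h$ satisfying
\[
{\bf(A)}:\ \left\{\begin{array}{l}h\text{ is $K$-controlled};\\[1mm] |R(h)|\leq K,\end{array}\right.
\qquad\quad
{\bf(B)}:\ \left\{\begin{array}{l}\|u\|_{L^{p_0}(M,h)}\leq\Lambda;\\[1mm] R(g)\geq-\delta,\end{array}\right.
\]
where $\delta\geq0$ and $\frac{2n}{n-2}<p_0<\infty$. We set
\[
r=\tfrac{n-2}{2}\,p_0>n.
\]
In this section, $C$ denotes a positive constant depending only on $(M,\bar g)$, $K$, $\Lambda$, $p_0$ and the exponent $q$ below.

We recall two standard facts. The first is the formula
\begin{equation}\label{conf}
e^{2f}R(e^{2f}\gamma)=R(\gamma)-2(n-1)\Delta_\gamma f-(n-1)(n-2)|\nabla f|_\gamma^2.
\end{equation}
The second is the $L^q$ estimate for the Poisson equation. Let $\gamma$ be $K$-controlled and $\frac n2<q<\infty$. If $G\in L^q$ and $\int_MG\,d\mu_\gamma=0$, then $\Delta_\gamma z=G$ has a unique solution $z\in W^{2,q}$ with $\int_Mz\,d\mu_\gamma=0$, and
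\begin{equation}\label{poisson}
\|z\|_{W^{2,q}}\leq C\|G\|_{L^q}.
\end{equation}
This is \cite[Theorem 9.11]{GT}, with the term $\|z\|_{L^q}$ removed by the usual compactness argument. The constant is uniform because the metrics are precompact in $C^1$ and harmonic functions of a limit metric are constant. By the Sobolev embedding, \eqref{poisson} bounds $\sup|z|$, and for $q=2n$ it also bounds $\sup|\nabla z|$.

\subsection{Lower bound of supersolutions}
The following lemma is a crude form of the weak Harnack inequality (compare \cite[Theorem 8.18]{GT}). It is all that we need, and its proof requires no iteration.

\begin{lma}\label{minimum}
Let $\gamma$ be $K$-controlled and $\frac n2<q<\infty$. Let $f$ and $F\geq0$ be smooth functions with $\Delta_\gamma f\leq F$. Then for every closed set $E\subset M$ of positive volume,
\[
\min_Ef-\min_Mf\leq\frac{C\|F\|_{L^q}}{\Vol(E,\gamma)}.
\]
\end{lma}

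\begin{proof}
Put $\kappa=\Vol(E,\gamma)^{-1}\int_MF\,d\mu_\gamma$. The function $F-\kappa\mathbf{1}_E$ has mean zero, so by \eqref{poisson} there is a continuous solution of $\Delta_\gamma z=F-\kappa\mathbf{1}_E$ with
\[
\sup_M|z|\leq C(\|F\|_{L^q}+\kappa)\leq\frac{C\|F\|_{L^q}}{\Vol(E,\gamma)}.
\]
On $M\setminus E$, the function $f-z$ is smooth and superharmonic. By the minimum principle, its minimum over $M$ is attained on $E$. Hence $\min_Ef\leq\min_Mf+2\sup_M|z|$.
\end{proof}

\subsection{Choice of the reference metric}
Next we give the scalar curvature of the reference metric a sign, without losing control of the metric.

\begin{prop}\label{reference}
If $h$ satisfies {\bf(A)}, then there is a smooth function $\phi$ with $C^{-1}\leq\phi\leq1$ such that $\hh=\phi^{\frac4{n-2}}h$ is $C$-controlled and $-C\leq R(\hh)\leq0$.
\end{prop}

\begin{proof}
Let $\phi>0$ be the first eigenfunction of the conformal Laplacian, normalized so that
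\[
-\tfrac{4(n-1)}{n-2}\Delta_h\phi+R(h)\phi=\lambda\phi,\qquad\max_M\phi=1.
\]
Then $R(\hh)=\lambda\phi^{-\frac4{n-2}}$, so $\lambda\leq0$ by our assumption on $M$. The Rayleigh quotient gives $\lambda\geq\min R(h)\geq-K$. Thus $|\Delta_h\phi|\leq C\phi\leq C$, and \eqref{poisson} gives $\|\phi\|_{W^{2,2n}}\leq C$.

In particular $|\nabla\phi|\leq C$, so the set $E=\{\phi\geq\frac12\}$ has volume at least $C^{-1}$. Since $\Delta_h\log\phi\leq\phi^{-1}\Delta_h\phi\leq C$, Lemma \ref{minimum} applied to $\log\phi$ and $E$ gives $\phi\geq C^{-1}$. The bounds on $\hh$ and $R(\hh)$ follow, since $W^{2,2n}$ is closed under products and under composition with smooth functions.
\end{proof}

\subsection{Estimates of the conformal factor}
Relative to $\hh$, the conformal factor of $g$ is almost constant.

\begin{prop}\label{factor}
Assume {\bf(A)} and {\bf(B)}, and write $g=e^{2f}\hh$ with $\hh$ as in Proposition \ref{reference}. Then $\|e^f\|_{L^r}\leq C$, and for all $t>0$,
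\[
\int_M|R(\hh)|\,d\mu_{\hh}\leq C\delta,\qquad
\Vol\big(\{f\geq\min_Mf+t\},\hh\big)\leq\frac{C\delta}{t}.
\]
\end{prop}

\begin{proof}
The first bound holds because $e^{rf}=(u/\phi)^{p_0}$. By \eqref{conf} and $R(\hh)\leq0$,
\[
2(n-1)\Delta_{\hh}f+|R(\hh)|\leq\delta e^{2f}.
\]
Integrating over $M$ gives the second bound. For the third, apply Lemma \ref{minimum} with $F=\delta e^{2f}$, $q=\frac r2>\frac n2$ and $E=\{f\geq\min_Mf+t\}$.
\end{proof}

\subsection{Upper bound of the total scalar curvature}
Finally, the absence of positive scalar curvature gives a bound on the total scalar curvature which is \emph{quadratic} in the curvature.

\begin{lma}\label{quadratic}
Every $K$-controlled metric $\gamma$ satisfies
\[
\int_MR(\gamma)\,d\mu_\gamma\leq C\|R(\gamma)\|_{L^{2n}}^2.
\]
\end{lma}

\begin{proof}
Let $\underline R$ be the average of $R(\gamma)$, and solve $2(n-1)\Delta_\gamma w=R(\gamma)-\underline R$. By \eqref{conf},
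\[
e^{2w}R(e^{2w}\gamma)=\underline R-(n-1)(n-2)|\nabla w|_\gamma^2.
\]
The left side is non-positive at some point. Hence $\underline R\leq C\sup|\nabla w|^2\leq C\|R(\gamma)\|^2_{L^{2n}}$ by \eqref{poisson}.
\end{proof}

\section{Stability on the torus}\label{stability}

We now prove Theorems \ref{main1} and \ref{main2} for any $M$ as in Section \ref{estimates}. These are exactly the closed connected manifolds of dimension $n\geq3$ with Yamabe invariant $\sigma(M)\leq0$. We use Anderson's compactness theorem \cite{Anderson1} in the form stated in \cite[Theorem 2.2]{Anderson2}:
\begin{quote}
\emph{A sequence of metrics on $M$ satisfying condition {\rm(i)} of Theorem \ref{main1} has a subsequence which, after pulling back by diffeomorphisms, converges to a metric in $C^{1,\alpha}$ and weakly in $W^{2,p}$, for all $\alpha<1$ and $p<\infty$.}
\end{quote}

\begin{thm}\label{squeeze}
Let $g_i=u_i^{\frac4{n-2}}h_i$ be metrics on $M$ satisfying {\rm(i)--(iv)} of Theorem \ref{main1}, with $\frac{2n}{n-2}<p_0<\infty$ and $\delta_i\to0$. After passing to a subsequence, there are diffeomorphisms $\Phi_i$ of $M$, a smooth Ricci-flat metric $g_\infty$, numbers $\ve_i\to0$ and smooth functions $\theta_i>0$ such that
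\begin{equation}\label{sandwich}
(1-\ve_i)^2g_\infty\leq\Phi_i^*g_i\leq\theta_i^2g_\infty,\qquad\theta_i\to1\ \text{ in $L^s$ for all $s<r$}.
\end{equation}
If the $u_i$ are uniformly bounded, then so are the $\theta_i$.
\end{thm}

\begin{proof}
We pass to subsequences and pull back by diffeomorphisms without changing notation. We may assume $\delta_i\geq0$ and, by Anderson's theorem, that all $h_i$ satisfy {\bf(A)} with the same $K$. Write $g_i=e^{2f_i}\hh_i$ as in Proposition \ref{factor}.

Since $e^{f_i}$ is bounded in $L^r$, we may assume that $\min_Me^{f_i}$ converges to some $c\in[0,\infty)$. By Proposition \ref{factor}, $f_i-\min_Mf_i\to0$ in measure, so $e^{f_i}\to c$ in measure. Using the $L^r$ bound again, we get
\begin{equation}\label{constant}
\min_Me^{f_i}\to c,\qquad\int_M|e^{f_i}-c|^s\,d\mu_{\hh_i}\to0\quad\text{for }0<s<r.
\end{equation}
As $\Vol(M,g_i)=\int_Me^{nf_i}d\mu_{\hh_i}$ and $n<r$, condition (iii) implies $c>0$.

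It remains to find the limit of $\hh_i$. These metrics are uniformly controlled, so we may assume that they converge to a metric $\hh$ in $C^1$ and weakly in $W^{2,2n}$. By Propositions \ref{reference} and \ref{factor}, $R(\hh_i)$ is uniformly bounded and tends to zero in $L^1$. Therefore
\begin{equation}\label{Rzero}
\|R(\hh_i)\|_{L^{2n}}\to0.
\end{equation}

\begin{claim}\label{weak}
$\Ric(\hh)=0$ almost everywhere.
\end{claim}

\begin{proof}[Proof of Claim \ref{weak}]
In a fixed chart, the Ricci tensor has the form
\begin{equation}\label{form}
\Ric(\gamma)=A(\gamma)\cdot\de^2\gamma+B(\gamma,\de\gamma)
\end{equation}
with $A$ and $B$ smooth. Hence $\Ric(\hh_i)\to\Ric(\hh)$ weakly in $L^{2n}$.

Fix a smooth symmetric $2$-tensor $k$. There is $t_0>0$ such that the metrics $\gamma_{i,t}=\hh_i+tk$ with $|t|\leq t_0$ are uniformly controlled. By \eqref{form}, the first two $t$-derivatives of $R(\gamma_{i,t})$ and of $R(\gamma_{i,t})\,d\mu_{\gamma_{i,t}}$ are bounded pointwise by $C(1+|\de^2\hh_i|)$, which is bounded in $L^{2n}$. Here and below, $C$ depends on $k$ but not on $i$ or $t$. Thus
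\[
\|R(\gamma_{i,t})\|_{L^{2n}}\leq\|R(\hh_i)\|_{L^{2n}}+C|t|.
\]
Taylor's theorem and the first variation formula for the total scalar curvature \cite[Chapter 4]{Besse} also give
\[
\begin{split}
\int_MR(\gamma_{i,t})\,d\mu_{\gamma_{i,t}}\geq{}&\int_MR(\hh_i)\,d\mu_{\hh_i}\\
&-t\int_M\big\langle\Ric(\hh_i)-\tfrac12R(\hh_i)\hh_i,\,k\big\rangle_{\hh_i}d\mu_{\hh_i}-Ct^2.
\end{split}
\]
Apply Lemma \ref{quadratic} to $\gamma_{i,t}$ and let $i\to\infty$. By \eqref{Rzero},
\[
-t\int_M\langle\Ric(\hh),k\rangle_{\hh}\,d\mu_{\hh}\leq Ct^2\qquad\text{for }|t|\leq t_0.
\]
Since $t$ may have either sign, the integral vanishes. As $k$ is arbitrary, the claim follows.
\end{proof}

\begin{claim}\label{smooth}
After pulling back by further diffeomorphisms, $\hh_i$ converges uniformly to a smooth Ricci-flat metric $\hh_\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{smooth}]
This is the standard regularity argument for Einstein metrics \cite{DK}. Since $\hh\in C^{1,1/2}$, there are harmonic coordinates of class $C^{2,1/2}$ near each point. Each coordinate function $y$ solves $\hh^{ab}\de_a\de_by=\hh^{ab}\Gamma_{ab}^m\de_my\in W^{1,2n}$, so $y\in W^{3,2n}$ by \cite[Theorem 9.19]{GT}. In these coordinates $\hh$ is therefore still in $W^{2,2n}$, and Claim \ref{weak} becomes
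\[
\hh^{ab}\de_a\de_b\hh_{lm}=Q_{lm}(\hh,\de\hh)
\]
with $Q$ smooth. Repeated use of the same regularity theorem shows that $\hh$ is smooth in these coordinates. The transition maps are smooth too, since their components are harmonic.

Let $M'$ be $M$ with this smooth atlas. The identity $M'\to M$ is a $C^1$ diffeomorphism, so it is a $C^1$ limit of smooth diffeomorphisms $\Psi_i:M'\to M$ \cite[Chapter 2]{Hirsch}. Then $\Psi_i^*\hh_i\to\hh$ uniformly on $M'$. Identifying $M'$ with $M$ by $\Psi_1$ proves the claim.
\end{proof}

The statement \eqref{constant} is unchanged when $f_i$ and $\hh_i$ are pulled back together. Choose $\tau_i\to0$ with $(1-\tau_i)^2\hh_\infty\leq\hh_i\leq(1+\tau_i)^2\hh_\infty$. Then \eqref{sandwich} holds with
\[
g_\infty=c^2\hh_\infty,\qquad1-\ve_i=c^{-1}(1-\tau_i)\min_Me^{f_i},\qquad\theta_i=c^{-1}(1+\tau_i)e^{f_i}.
\]
The last assertion follows from $e^{f_i}\leq Cu_i^{\frac2{n-2}}$.
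\end{proof}

The convergence statements now follow from \eqref{sandwich} alone. At this point one could quote the convergence theorem of Allen \cite{Allen2}, which rests on \cite{APS}. We give direct proofs, since they are short. From now on we write $g_i$ for $\Phi_i^*g_i$, and we denote the distance functions of $g_i$ and $g_\infty$ by $d_i$ and $d$.

\begin{cor}\label{GH}
In the setting of Theorem \ref{squeeze}, $g_i\to g_\infty$ in $L^p$ for $0<p<\frac r2$, and for all $p>0$ if the $u_i$ are uniformly bounded. Moreover, $d_i\to d$ uniformly and $d\mu_{g_i}\to d\mu_{g_\infty}$ in total variation. In particular, $(M,g_i)\to(M,g_\infty)$ in the measured Gromov-Hausdorff sense.
\end{cor}

\begin{proof}
By \eqref{sandwich}, the eigenvalues of $g_i$ relative to $g_\infty$ lie between $(1-\ve_i)^2$ and $\theta_i^2$. This gives the $L^p$ convergence and, as $n<r$, the convergence of the measures. It also gives $d_i\geq(1-\ve_i)d$.

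Fix $s\in(n,r)$. For each $x$, the Lipschitz function $d_i(x,\cdot)$ satisfies $|\nabla d_i(x,\cdot)|_{g_\infty}\leq\theta_i$ almost everywhere. Morrey's inequality on $(M,g_\infty)$ then gives
\[
d_i(x,y)\leq C\,d(x,y)^{1-\frac ns},
\]
so the $d_i$ are bounded and equicontinuous on $M\times M$. Let $d_*$ be the uniform limit of any subsequence. Then $d_*\geq d$. On the other hand, $\nabla d_i(x,\cdot)\to\nabla d_*(x,\cdot)$ weakly in $L^s$ along this subsequence. Hence for every measurable set $U$,
\[
\int_U|\nabla d_*(x,\cdot)|_{g_\infty}\,d\mu_{g_\infty}\leq\lim_{i\to\infty}\int_U\theta_i\,d\mu_{g_\infty}=\Vol(U,g_\infty).
\]
So $|\nabla d_*(x,\cdot)|_{g_\infty}\leq1$ almost everywhere, and $d_*(x,\cdot)$ is $1$-Lipschitz. As it vanishes at $x$, we get $d_*\leq d$. Thus $d_*=d$, and $d_i\to d$ uniformly by the Arzel\`a-Ascoli theorem.
\end{proof}

For the last step, let $M$ be oriented. After passing to a subsequence, the $\Phi_i$ all preserve or all reverse orientation, and we orient the limit accordingly. Suppose that $\iota_i$ and $\iota$ are distance preserving maps of $(M,d_i)$ and $(M,d)$ into a complete metric space, and that $S$ is an integral current in that space with $\de S=\iota_\#[M]-\iota_{i\#}[M]$. By definition \cite{SW}, the intrinsic flat distance $d_{\mathcal F}$ between the two manifolds is then at most the mass of $S$. Volume preserving intrinsic flat convergence means that $d_{\mathcal F}\to0$ and the volumes converge.

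Recall also that the current of a compact oriented Riemannian manifold has mass equal to its volume. Pushing an integral $m$-current forward by an $L$-Lipschitz map gives an integral current, commutes with $\de$, and multiplies the mass by at most $L^m$ \cite{AK}.

\begin{cor}\label{IF}
In the setting of Theorem \ref{squeeze}, if $M$ is oriented, then $(M,g_i)\to(M,g_\infty)$ in the volume preserving intrinsic flat sense.
\end{cor}

\begin{proof}
The Kuratowski maps $\iota_i(x)=d_i(x,\cdot)$ and $\iota(x)=d(x,\cdot)$ are distance preserving maps into the Banach space $C^0(M)$. Put $\ell_i=\sup|d_i-d|+\frac1i$, which tends to zero by Corollary \ref{GH}. Define
\[
H:M\times[0,\ell_i]\to C^0(M),\qquad H(x,t)=\Big(1-\frac t{\ell_i}\Big)\iota_i(x)+\frac t{\ell_i}\,\iota(x).
\]
For large $i$ we have $d\leq2d_i$ by \eqref{sandwich}, so
\[
\|H(x,t)-H(y,t')\|_{C^0}\leq2d_i(x,y)+|t-t'|.
\]
Thus $H$ is $3$-Lipschitz for the product metric $g_i+dt^2$. With the appropriate orientation, $S=H_\#\big[M\times[0,\ell_i]\big]$ has boundary $\iota_\#[M]-\iota_{i\#}[M]$. Therefore
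\[
d_{\mathcal F}\big((M,g_i),(M,g_\infty)\big)\leq3^{n+1}\ell_i\Vol(M,g_i).
\]
The volumes converge by Corollary \ref{GH}, so the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Identify each $M_i$ with $M=\mathbb{T}^n$, which admits no metric of positive scalar curvature \cite{SY1,SY2,GL}. By (i) and volume comparison, $\Vol(M,h_i)$ is bounded. Hence a uniform bound on $u_i$ implies (ii) for any finite $p_0$ after enlarging $\Lambda$, and Theorem \ref{squeeze} applies in both cases. The limit $g_\infty$ is Ricci-flat and the first Betti number of $M$ is $n$, so $(M,g_\infty)$ is a flat torus by Bochner's theorem. Corollaries \ref{GH} and \ref{IF} complete the proof.
\end{proof}

\end{document}
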